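\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ns}{{\sf Ns}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Birational invariance of $\pi_1^S$]{An elementary proof of the
birational invariance of the $S$-fundamental group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hogadi and Mehta showed that the $S$-fundamental group scheme is a birational
invariant of smooth projective varieties in positive characteristic. We give a
short proof which uses no semistability, boundedness, higher Chern classes or
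reduction to surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$. A vector bundle $V$ on a projective
$k$-variety is \emph{nef} if $\sO_{\PP(V)}(1)$ has nonnegative degree on every
curve, and \emph{numerically flat} if $V$ and $V^*$ are nef. Numerically flat
bundles serve in every characteristic as a substitute for iterated extensions
of unitary flat bundles. The group scheme that classifies them was introduced
by Biswas, Parameswaran and Subramanian \cite{bps} in dimension one, and by
Langer in general.

\begin{defn}[\cite{langer1}, 6.1]
Write $\Ns(X)$ for the category of numerically flat bundles on a projective
variety $X$. Taking the fiber at $x\in X(k)$ makes it a neutral Tannakian
category. The \emph{$S$-fundamental group scheme} $\pi_1^S(X,x)$ is the group
scheme of tensor automorphisms of this fiber functor.
\end{defn}

Langer showed that blowing up a smooth center in a smooth projective variety
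does not change $\pi_1^S$ (\cite{langer1}, 8.3). This gives birational
invariance for surfaces, and also in characteristic zero (see
Remark~\ref{zero}). The remaining case, positive characteristic in arbitrary
dimension, is due to Hogadi and Mehta. Our purpose is to give a simpler proof
of their result.

\begin{thm}[\cite{hm}, 1.2]\label{main}
Suppose that $\phi:X\dashrightarrow Y$ is a birational map of smooth projective
$k$-varieties, defined at $x_0\in X(k)$. Then
$\pi_1^S(X,x_0)\cong\pi_1^S(Y,\phi(x_0))$.
\end{thm}

As in \cite{hm}, we pass to the normalization $Z$ of the closure of the graph:
\[
\xymatrix{
 & Z\ar[ld]_{g}\ar[rd]^{f} & \\
X\ar@{-->}[rr]^{\phi} & & Y.
}
\]
The problem is to descend a numerically flat bundle $V$ from $Z$ to $Y$. We
first note that its Frobenius pullbacks $V^{(q)}$ become globally generated
after a twist which is arbitrarily small compared with $q$
(Theorem~\ref{gen}). Because Frobenius is flat on $Y$, the resulting sections
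can be expressed through local sections of $E=(f_*V)^{**}$. Taking valuations
and dividing by $q$ makes the twist disappear, so over a discrete valuation
ring the lattice defined by $V$ lies in the lattice spanned by $E$. The same
holds for $V^*$. Pairing the two inclusions shows both that $E$ is locally free
and that $f^*E=V$.

The proof in \cite{hm} starts from a vanishing theorem, which rests on
boundedness, a vanishing theorem of Langer, resolution of surfaces and Kawamata
coverings. It then uses the case of surfaces and Langer's criterion for
numerical flatness in terms of strong semistability and Chern classes
(\cite{langer2}, 2.2). The recent treatments of Li and Wang (\cite{lw}, \S4)
and of Paul (\cite{paul}, 2.8) rely on that argument. Theorem~\ref{main} also
follows from Langer's more general results on extension from big open subsets
(\cite{langer4}; see also \cite{langer3}, \S4), which are part of a chain of
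equivalences involving strong semistability and Chern characters of reflexive
sheaves. None of these results is used in our argument. Apart from basic scheme
theory, it needs the flatness of Frobenius on a smooth variety and the two
classical facts about ampleness recalled before Lemma~\ref{sym}.

Several ingredients have precedents. Flatness of Frobenius is used to commute
pullback with direct image in (\cite{hm}, 3.1). A stronger form of
Theorem~\ref{gen}, with a fixed twist, follows from the boundedness of
numerically flat bundles \cite{langer1,fl}. The map in Lemma~\ref{trace} is a
graded piece of the Cartier operator, or trace of Frobenius, which Arapura
(\cite{arapura}, \S7) also uses to pass from symmetric powers to Frobenius
pullbacks. The limit argument in Lemma~\ref{lattice} is familiar from tight
closure theory \cite{hh}. What we add is the observation that the weak,
elementary form of global generation is enough, together with the lattice
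argument that exploits it.

\section{A global generation theorem}

From now on, except in Remark~\ref{zero}, $k$ has characteristic $p>0$. Let $F$
denote absolute Frobenius. For $q=p^n$ put $V^{(q)}=(F^n)^*V$, and write
$v^{(q)}$ for the pullback of a local section $v$. Thus
\[
\Big(\sum\lambda_iv_i\Big)^{(q)}=\sum\lambda_i^q\,v_i^{(q)},
\]
and a basis of $V$ pulls back to a basis of $V^{(q)}$. Recall that pullbacks
and direct sums of nef bundles are nef.

\begin{thm}\label{gen}
Let $V$ be a numerically flat bundle and $L$ an ample line bundle on a
projective variety $Z$. For every $\varepsilon>0$ there are a power $q$ of $p$
and an integer $a$, with $0<a<\varepsilon q$, such that $V^{(q)}\otimes L^a$ is
globally generated.
\end{thm}

We will apply the theorem in the following form.

\begin{cor}\label{local}
Let $f:Z\to Y$ be a birational morphism of projective varieties, let
$Y_0\subset Y$ be a nonempty affine open set, and let $V\in\Ns(Z)$. There is an
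effective Cartier divisor $D$ on $Z_0=f^{-1}(Y_0)$ such that $V^{(q)}(-aD)$ is
globally generated on $Z_0$ for pairs $(a,q)$ with $a/q>0$ arbitrarily small.
\end{cor}

\begin{proof}
Let $L$ be ample on $Z$. The coherent sheaf $f_*L^{-1}$ has rank one, so it has
a nonzero section over $Y_0$. Let $D$ be the divisor of zeros of the
corresponding section of $L^{-1}$ on $Z_0$. Then $\sO(-D)\cong L|_{Z_0}$, and
Theorem~\ref{gen} applies.
\end{proof}

The proof of the theorem needs two lemmas. The first is standard. It rests on
the following facts, valid on any projective variety. The sum of a nef divisor
and an ample divisor is ample \cite{kleiman}. If $G$ is a vector bundle with
$\sO_{\PP(G)}(1)$ ample, then $\Sym^mG$ is globally generated for all large $m$
(\cite{avb}, 3.2).

\begin{lem}\label{sym}
If $W$ is a nef bundle and $L$ an ample line bundle on a projective variety,
then $\Sym^mW\otimes L^m$ is globally generated for all large $m$.
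\end{lem}

\begin{proof}
On $\PP(W)$, let $\xi$ be the class of $\sO(1)$ and $h$ that of the pullback of
$L$. Since $\xi$ is relatively ample, $\xi+ch$ is ample for some $c\geq1$.
Hence $c(\xi+h)=(c-1)\xi+(\xi+ch)$ is ample. Now take $G=W\otimes L$ above.
\end{proof}

\begin{lem}\label{trace}
For a vector bundle $W$ of rank $r>0$ on a variety and a power $q$ of $p$,
there is a surjection
\[
\Sym^{q+r(q-1)}W\longrightarrow W^{(q)}\otimes(\det W)^{q-1}.
\]
\end{lem}

\begin{proof}
Let $S=\bigoplus_m\Sym^mW$. Let $I\subset S$ be the ideal generated by the
image of the map $W^{(q)}\to S_q$, $w^{(q)}\mapsto w^q$, and put $B=S/I$. In a
local basis of $W$ we have $S=\sO[x_1,\dots,x_r]$ and $I=(x_1^q,\dots,x_r^q)$.
These generators form a regular sequence, so the natural map
$W^{(q)}\otimes B\to I/I^2$, which raises degrees by $q$, is an isomorphism.

The monomials with all exponents less than $q$ form a local basis of $B$. So
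$B$ vanishes in degrees above $d=r(q-1)$, and $B_d$ is a line bundle with local
generator $(x_1\cdots x_r)^{q-1}$. Changes of basis act on this generator
through a character of $\GL_r$. Every such character is a power of the
determinant, and scalar matrices show that the exponent is $q-1$. Thus
$B_d\cong(\det W)^{q-1}$, and the required map is
\[
S_{q+d}=I_{q+d}\twoheadrightarrow(I/I^2)_{q+d}\cong W^{(q)}\otimes B_d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Global generation passes to direct summands, so we may replace $V$ by
$V\oplus V^*$. Then $V$ is nef with trivial determinant, say of rank $r>0$.
Choose a power $q_0$ of $p$ with $r+1<\varepsilon q_0$. The bundle
$W=V^{(q_0)}$ is also nef with trivial determinant. Let $q_1$ be a large power
of $p$, and put
\[
a=q_1+r(q_1-1),\qquad q=q_0q_1.
\]
By Lemma~\ref{sym}, $\Sym^aW\otimes L^a$ is globally generated. By
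Lemma~\ref{trace}, it surjects onto $W^{(q_1)}\otimes L^a=V^{(q)}\otimes L^a$.
Finally, $a<(r+1)q_1<\varepsilon q$.
\end{proof}

\section{Proof of the main theorem}

In the next three lemmas, $f:Z\to Y$ is a birational morphism of projective
varieties of positive dimension, with $Z$ normal and $Y$ smooth. We write $K$
for their function field. Let $V$ be a numerically flat bundle of rank $r$ on
$Z$, with generic fiber $V_K$. A point used as a subscript denotes a stalk.

Since $Y$ is normal and $f$ is proper, $f$ is an isomorphism over an open set
$j:U\hookrightarrow Y$ whose complement has codimension at least two. Identify
$U$ with $f^{-1}(U)$ and put
\[
E=j_*(V|_U),\qquad E'=j_*(V^*|_U).
\]
These are quasi-coherent subsheaves of the constant sheaves $V_K$ and $V_K^*$,
and their stalks span these spaces over $K$. As $j_*\sO_U=\sO_Y$, the duality
pairing restricts to
\begin{equation}\label{pairing}
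\langle\ ,\ \rangle:E\times E'\longrightarrow\sO_Y.
\end{equation}
Locally, $r$ sections of $E'$ forming a basis of $V_K^*$ embed $E$ in
$\sO_Y^{\oplus r}$. Hence $E$ is coherent, and likewise so is $E'$.

\begin{lem}\label{frob}
For each power $q$ of $p$, the natural map $E^{(q)}\to j_*(V^{(q)}|_U)$ is an
isomorphism.
\end{lem}

\begin{proof}
The Frobenius of the smooth variety $Y$ is flat \cite{kunz}, and its base
change by $j$ is the Frobenius of $U$. So this is an instance of flat base
change (\cite{ag}, III.9.3).
\end{proof}

Let $y\in Y$, and let $A$ be a discrete valuation ring with fraction field $K$
which dominates $\sO_{Y,y}$. By properness, $A$ dominates $\sO_{Z,z}$ for a
unique point $z\in f^{-1}(y)$. The $A$-spans
\[
V_A=A\cdot V_z\subset V_K,\qquad V_A^*=A\cdot V_z^*\subset V_K^*
\]
are mutually dual free $A$-modules of rank $r$. The module $A\cdot E_y$ is
finitely generated and spans $V_K$, so it too is free of rank $r$. By
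Nakayama's lemma it has a basis $e_1,\dots,e_r$ consisting of elements of
$E_y$. In the same way, $A\cdot E'_y$ has a basis $e'_1,\dots,e'_r$ in $E'_y$.

\begin{lem}\label{lattice}
We have $A\cdot E_y=V_A$ and $A\cdot E'_y=V_A^*$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{local} to an affine neighborhood $Y_0$ of $y$. Let
$t\in\sO_{Z,z}$ be a local equation of $D$, and let $(a,q)$ be one of the pairs
that the corollary provides.

Take a section of $V^{(q)}$ over $Z_0$ and restrict it to $U\cap Y_0$. By
Lemma~\ref{frob}, it is an $\sO_{Y,y}$-linear combination of elements $e^{(q)}$
with $e\in E_y$. It therefore lies in $\bigoplus_iA\,e_i^{(q)}$. The subsheaf
$V^{(q)}(-aD)$ is generated by such sections, so
\[
t^a\,V_z^{(q)}\subset\bigoplus_iA\,e_i^{(q)}.
\]
Now let $v\in V_z$, and write $v=\sum\lambda_ie_i$ with $\lambda_i\in K$. The
inclusion, applied to $t^av^{(q)}$, gives $t^a\lambda_i^q\in A$. In terms of
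the valuation of $A$, this says
\[
\ord(\lambda_i)\geq-\frac aq\,\ord(t).
\]
Here $t$ and $\lambda_i$ are fixed, while $a/q$ can be arbitrarily small. So
$\lambda_i\in A$. This proves $V_A\subset A\cdot E_y$. As $V^*$ is numerically
flat too, we also get $V_A^*\subset A\cdot E'_y$.

By \eqref{pairing}, the pairing between $A\cdot E_y$ and $A\cdot E'_y$ takes
values in $A$. In particular $\langle A\cdot E_y,V_A^*\rangle\subset A$, which
means that $A\cdot E_y\subset V_A$. Symmetrically, $A\cdot E'_y\subset V_A^*$.
\end{proof}

\begin{lem}\label{descent}
The sheaf $E$ is locally free and $f^*E\cong V$.
\end{lem}

\begin{proof}
Let $y\in Y$ be a closed point and $R=\sO_{Y,y}$. Take for $A$ the ring of the
valuation given by the order of vanishing at $y$. By \eqref{pairing}, the
matrix $M=(\langle e_i,e'_l\rangle)$ has entries in $R$. By
Lemma~\ref{lattice}, the $e_i$ and the $e'_l$ are bases of mutually dual
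$A$-modules, so $\det M$ is a unit of $A$. Since $A$ dominates $R$, it follows
that $M\in\GL_r(R)$. If $e=\sum\lambda_ie_i\in E_y$ with $\lambda_i\in K$, then
\[
(\lambda_1,\dots,\lambda_r)
=\big(\langle e,e'_1\rangle,\dots,\langle e,e'_r\rangle\big)\,M^{-1}\in R^r.
\]
Thus $e_1,\dots,e_r$ is an $R$-basis of $E_y$, and the coherent sheaf $E$ is
locally free.

Now $f^*E$ and $V$ are locally free subsheaves of the constant sheaf $V_K$ on
$Z$. They have the same stalk at every point $z$ of codimension one, by
Lemma~\ref{lattice} with $A=\sO_{Z,z}$ and $y=f(z)$. Since $Z$ is normal, they
are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\dim X>0$. Let $g:Z\to X$ and $f:Z\to Y$ be the projections from
the normalized graph, as in the introduction.

Since $f_*\sO_Z=\sO_Y$, the projection formula shows that
$f^*:\Ns(Y)\to\Ns(Z)$ is fully faithful. By Lemma~\ref{descent}, each
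$V\in\Ns(Z)$ is the pullback of a vector bundle $E$ on $Y$. Every curve in
$\PP(E)$ is the image of a curve in $\PP(V)$, so $E$ is nef. The same applies
to $E^*$, so $E\in\Ns(Y)$. Therefore $f^*$ is an equivalence of tensor
categories. By symmetry, so is $g^*:\Ns(X)\to\Ns(Z)$.

Choose $z_0\in Z(k)$ over the point $(x_0,\phi(x_0))$ of the graph. The two
equivalences identify the fiber functor at $z_0$ with those at $x_0$ and
$\phi(x_0)$. Hence
\[
\pi_1^S(X,x_0)\cong\pi_1^S(Z,z_0)\cong\pi_1^S(Y,\phi(x_0)).\qedhere
\]
\end{proof}

\begin{rem}\label{zero}
For completeness we recall the known argument in characteristic zero (compare
\cite{paul}, 2.8). Only Lemma~\ref{descent} needs a replacement. By Hironaka's
elimination of indeterminacy \cite{hironaka}, there is a birational morphism
$h:T\to Z$ such that $fh$ is a composite of blowups with smooth centers.
Pullback along each of these blowups is an equivalence on numerically flat
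bundles (\cite{langer1}, 8.3). So $h^*V\cong h^*f^*E$ for some $E\in\Ns(Y)$.
As $h_*\sO_T=\sO_Z$, applying $h_*$ gives $V\cong f^*E$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{arapura} D. Arapura, \emph{Frobenius amplitude and strong vanishing
theorems for vector bundles}, with an appendix by D. S. Keeler, Duke Math. J.
\textbf{121} (2004), 231--267; arXiv:math/0202129.

\bibitem{bps} I. Biswas, A. J. Parameswaran and S. Subramanian, \emph{Monodromy
group for a strongly semistable principal bundle over a curve}, Duke Math. J.
\textbf{132} (2006), 1--48.

\bibitem{fl} M. Fulger and A. Langer, \emph{Positivity vs.\ slope semistability
for bundles with vanishing discriminant}, arXiv:2112.14929.

\bibitem{avb} R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES
\textbf{29} (1966), 63--94.

\bibitem{ag} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

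\bibitem{hironaka} H. Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II}, Ann. of Math.
\textbf{79} (1964), 109--326.

\bibitem{hh} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory,
and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990),
31--116.

\bibitem{hm} A. Hogadi and V. Mehta, \emph{Birational invariance of the
$S$-fundamental group scheme}, Pure Appl. Math. Q. \textbf{7} (2011),
1361--1369; arXiv:1006.5306.

\bibitem{kleiman} S. Kleiman, \emph{Toward a numerical theory of ampleness},
Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem{kunz} E. Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{langer1} A. Langer, \emph{On the S-fundamental group scheme}, Ann.
Inst. Fourier \textbf{61} (2011), 2077--2119.

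\bibitem{langer2} A. Langer, \emph{On the S-fundamental group scheme II},
J. Inst. Math. Jussieu \textbf{11} (2012), 835--854.

\bibitem{langer3} A. Langer, \emph{Simpson's correspondence on singular
varieties in positive characteristic}, arXiv:2302.05668.

\bibitem{langer4} A. Langer, \emph{Weak positivity and weak flatness of vector
bundles}, arXiv:2609.32751.

\bibitem{lw} L. Li and H. Wang, \emph{The birational invariance of fundamental
group schemes}, arXiv:2604.23997.

\bibitem{paul} A. Paul, \emph{On numerically flat bundles on GIT quotients},
arXiv:2612.41353.

\end{thebibliography}
\end{document}
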